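\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RE}{{\mathbb R}}
\newcommand{\Ce}{{\mathbb C}}
\newcommand{\Zet}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bi}{{\mathbf i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Log-concavity of dimension polynomials]{Log-concavity of dimension polynomials for modular representations and Goldie ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

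\begin{abstract}
Consider an irreducible module over a simple Lie algebra in large characteristic $p$, with nilpotent $p$-character. As the central character moves in an alcove, its dimension is a fixed power of $p$ times a polynomial in the distances to the walls. We prove that this polynomial is Lorentzian. Consequently the dimensions obey a Brunn--Minkowski inequality, and each of them agrees with a single monomial in the distances up to a factor bounded independently of the weight and of $p$.

We also prove the Lorentzian property for dimensions of irreducible modules over quantum groups at roots of unity, and for Joseph's Goldie rank polynomials. The three results come from one statement about the Kazhdan--Lusztig basis, which we deduce from the relative Hodge--Riemann relations for Soergel bimodules.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first, reached in Theorem \ref{thm1}, is to decide whether dimensions of irreducible representations remain log-concave in positive characteristic. Okounkov \cite{Ok} argued that the numbers arising in representation theory should tend to be log-concave functions of the weights; see \cite{HMMS} for later results. For dimensions of finite dimensional modules in characteristic zero this is immediate, since the Weyl formula is a product of linear functions. In characteristic $p$ the product is replaced by an alternating sum involving Kazhdan--Lusztig polynomials, and log-concavity fails when the weight crosses a wall (Example \ref{ex}). We show that for large $p$ it holds on each alcove, for every root system and every nilpotent $p$-character. In fact the dimension is given by a {\em Lorentzian} polynomial in the sense of Br\"and\'en and Huh \cite{BH}.

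Polynomiality of the dimension is due to Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}. Anno, Bezrukavnikov and Mirkovi\'c \cite{ABM} proved that these polynomials are harmonic, are positive on the alcove, and vanish to order at most one on its walls. Bezrukavnikov and Losev found the degree of growth in $p$ for a fixed rational central character \cite{BL1}, and gave Kazhdan--Lusztig type formulas for the dimensions \cite{BL2}. Harmonicity and positivity do not imply log-concavity (Remark \ref{harm}). We know of no earlier treatment of log-concavity in this setting, nor have we seen it recorded as a conjecture.

The second aim is to isolate the reason for the inequalities, which concerns Coxeter groups only. Theorem \ref{thm2} says that a Kazhdan--Lusztig basis element, applied to a polynomial whose degree is the value of Lusztig's $\ba$-function, produces a multiple of a Lorentzian polynomial. This also covers quantum groups and Goldie ranks of primitive ideals (Theorem \ref{thm3}). For Goldie rank polynomials, nonnegativity of the coefficients was known from their relation to orbital varieties \cite{J2}; the Lorentzian property appears to be new.

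The main tool is the theorem of Elias and Williamson \cite{EW2} on multiplicity spaces in a product of two Soergel bimodules. They applied it at a distinguished involution to prove rigidity of Lusztig's cell categories, and morphisms of minimal degree at such an involution also play a central part in \cite{MMMTZ}. What we add is that the ``volume polynomial'' of this multiplicity space is a dimension polynomial. The passage from Hodge--Riemann relations to inequalities is the classical one of Khovanskii and Teissier. For nonzero $p$-characters we also rely on Bezrukavnikov's equivalence \cite{B}.

\section{Dimensions of irreducible modules in large characteristic}\label{sec2}

Let $G$ be a simple simply connected group over $\Ce$ with Lie algebra $\g$, Weyl group $W_f$, weight lattice $\Lambda$ and flag variety $\BB$. Put $N=\dim\BB$, and let $\rho$ be the half sum of the positive roots. Fix a nilpotent $e\in\g$, let $\BB_e$ be its Springer fiber, and put $n=\dim\BB_e$.

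\subsection{Alcoves and dimension polynomials}\label{dimpol}
The affine Weyl group $W_{aff}$ is generated by the reflections of $\Lambda_\RE=\Lambda\otimes\RE$ in the hyperplanes $\langle\nu,\check\al\rangle\in\Zet$. The fundamental alcove $A_0$ is given by inequalities $t_s>0$ indexed by the Coxeter generators $s\in S$. Here $t_s(\nu)=\langle\nu,\check\al_s\rangle$ for $s\in W_f$, and $t_{s_0}(\nu)=1-\langle\nu,\check\theta\rangle$ for the highest coroot $\check\theta$. The $t_s$ form a basis of the affine functions on $\Lambda_\RE$. So a polynomial of degree at most $n$ on $\Lambda_\RE$ can be written in exactly one way as a form of degree $n$ in the $t_s$.

Set $K=K^0(Coh(\BB_e))$. For $F\in K$ the function $\nu\mapsto\chi(F\otimes\OO(\nu))$ on $\Lambda$ extends to a polynomial $d_F$ of degree at most $n$; we write $q_F$ for the corresponding form of degree $n$. The noncommutative Springer resolution of \cite{BM} attached to $A_0$ is an algebra $\mathbf A^0$ with $D^b(\mathbf A^0\text{-mod})\cong D^b(Coh(T^*\BB))$. Its irreducible modules supported at $e$ give a basis $\Irr_e$ of $K$. We use the following known facts.

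\begin{itemize}
\item[(D1)] The affine braid group action on $D^b(Coh(T^*\BB))$ induces an action of $W_{aff}$ on $K$, and $F\mapsto d_F$ is equivariant \cite[Lemma 1]{ABM}.
\item[(D2)] For $M\in\Irr_e$ the polynomial $d_M$ is positive on $A_0$ \cite[Proposition 1]{ABM}.
\item[(D3)] Let $k$ be algebraically closed of characteristic $p\gg0$, and let $\la\in\Lambda$ satisfy $(\la+\rho)/p\in\overline{A_0}$. Each $M\in\Irr_e$ gives a $\g_k$-module $L_M(\la)$, which is irreducible or zero. The nonzero ones exhaust the irreducible modules with central character $\la$ and $p$-character corresponding to $e$, and $\dim L_M(\la)=p^Nd_M((\la+\rho)/p)$. See \cite{BMR}, \cite{BMR2}, \cite{BM}, and the summary in the proof of \cite[Proposition 1]{ABM}.
\end{itemize}

The nonnegative integers $\delta_s=p\,t_s((\la+\rho)/p)$ measure the distances from $\la+\rho$ to the walls of $pA_0$. In terms of them,
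\begin{equation}\label{dim}
\dim L_M(\la)=p^{N-n}\,q_M\big((\delta_s)_{s\in S}\big).
\end{equation}

\subsection{Lorentzian polynomials}
We use the following form of the definition, taken from \cite{BrL}. Here $\partial_\xi$ denotes the derivative along $\xi$.

\begin{Def}\label{deflor}
A real form $q$ of degree $a$ on $\RE^S$ is {\em Lorentzian} if for all $\xi_1,\dots,\xi_a\in\RE_{>0}^S$:
\begin{enumerate}
\item $\partial_{\xi_1}\cdots\partial_{\xi_a}q>0$;
\item if $a\geq2$, the bilinear form $(\zeta,\zeta')\mapsto\partial_\zeta\partial_{\zeta'}\partial_{\xi_3}\cdots\partial_{\xi_a}q$ has exactly one positive eigenvalue.
\end{enumerate}
\end{Def}

These conditions are unchanged when the variables are multiplied by positive constants. For $J\subset S$ and an exponent $\beta\in\Zet_{\geq0}^S$ write $\beta(J)=\sum_{s\in J}\beta_s$. Let $o_q(J)$ be the minimum of $\beta(J)$ over the monomials $t^\beta$ occurring in $q$. This is the order of vanishing of $q$ along the subspace $t_s=0$, $s\in J$. The next Lemma collects standard consequences of the definition.

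\begin{Lem}\label{lor}
Let $q$ be Lorentzian of degree $a\geq1$.

a) The coefficients of $q$ are nonnegative, and $q^{1/a}$ is concave on $\RE_{\geq0}^S$.

b) Order $S$ as $s_1,\dots,s_r$, put $J_j=\{s_1,\dots,s_j\}$, and define $\gamma$ by $\gamma_{s_j}=o_q(J_j)-o_q(J_{j-1})$. Then the coefficient $c_\gamma$ of $t^\gamma$ in $q$ is positive, and
$$c_\gamma t^\gamma\leq q(t)\leq q(1,\dots,1)\,t^\gamma\qquad\text{for }0\leq t_{s_1}\leq\dots\leq t_{s_r}.$$

c) We have $o_q(I\cup J)+o_q(I\cap J)\geq o_q(I)+o_q(J)$.
\end{Lem}

\begin{proof}
a) For the first claim let the $\xi_i$ in (1) tend to coordinate vectors. For the second we may assume $a\geq2$. By (2), the Hessian $H$ of $q$ at $\xi\in\RE_{>0}^S$ has exactly one positive eigenvalue, and $H(\xi,\xi)=a(a-1)q(\xi)>0$. Hence $H(\xi,\zeta)^2\geq H(\xi,\xi)H(\zeta,\zeta)$ for all $\zeta$. This reads $(a-1)(\partial_\zeta q)^2\geq a\,q\,\partial_\zeta^2q$, that is, $\partial_\zeta^2(q^{1/a})\leq0$.

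b) Part (a) also applies to the iterated derivatives of $q$ in positive directions, so $q$ is completely log-concave. By \cite[Theorems 2.25 and 2.30]{BH} it is Lorentzian in the sense of that paper, and its set $\Sigma$ of exponents is M-convex. This means: if $\gamma,\beta\in\Sigma$ and $\gamma_s>\beta_s$, then there is $s'$ with $\gamma_{s'}<\beta_{s'}$ such that $\gamma-1_s+1_{s'}$ and $\beta+1_s-1_{s'}$ lie in $\Sigma$.

Let $\gamma$ be the lexicographically smallest element of $\Sigma$. We claim that $\gamma(J_j)=o_q(J_j)$ for all $j$, so that $\gamma$ is the exponent in the statement. If not, choose $\beta\in\Sigma$ with $\beta(J_j)<\gamma(J_j)$ and $\sum|\beta_s-\gamma_s|$ minimal. Pick $s\in J_j$ with $\gamma_s>\beta_s$, and take $s'$ as above. By minimality of $\gamma$, the index $s'$ precedes $s$, so $s'\in J_j$. Then $\beta+1_s-1_{s'}$ contradicts the choice of $\beta$.

For positive $t$ in the given sector and $\beta\in\Sigma$ we now get
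$$t^\beta=t_{s_r}^a\prod_{j<r}(t_{s_j}/t_{s_{j+1}})^{\beta(J_j)}\leq t^\gamma.$$
The bounds follow, and they extend to the boundary by continuity.

c) Apply (b) to an order in which $I\cap J$ and $I\cup J$ are initial segments. The left hand side then equals $\gamma(I)+\gamma(J)$.
\end{proof}

\subsection{The main result}

\begin{Thm}\label{thm1}
For every nilpotent $e$ and every $M\in\Irr_e$, the form $q_M$ is Lorentzian.
\end{Thm}

The proof is completed in section \ref{end}. Combining the Theorem with \eqref{dim} and Lemma \ref{lor} gives the following.

\begin{Cor}\label{cor}
Let $p\gg0$ and $n\geq1$, and consider weights $\la$ with $(\la+\rho)/p\in\overline{A_0}$.

a) If $\la=(1-c)\la'+c\la''$ with $0\leq c\leq1$, then
$$\big(\dim L_M(\la)\big)^{1/n}\geq(1-c)\big(\dim L_M(\la')\big)^{1/n}+c\,\big(\dim L_M(\la'')\big)^{1/n}.$$
In particular $\dim L_M(\la)$ is log-concave in $\la$.

b) Order the walls so that $\delta_{s_1}\leq\dots\leq\delta_{s_r}$, and put $o_j=o_{q_M}(\{s_1,\dots,s_j\})$. There is a constant $C$ depending only on the root system such that
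$$C^{-1}\,p^{N-n}\prod_j\delta_{s_j}^{o_j-o_{j-1}}\ \leq\ \dim L_M(\la)\ \leq\ C\,p^{N-n}\prod_j\delta_{s_j}^{o_j-o_{j-1}}.$$
\end{Cor}

Thus the orders of vanishing of $d_M$ on the faces of the alcove determine the size of $L_M(\la)$ for all weights at once. By Lemma \ref{lor}(c) these orders form a supermodular function.

\begin{Ex}\label{ex}
Let $\g=\mathfrak{sl}_3$ and $e=0$. The modules with highest weight in the lower restricted alcove have $q=\frac12t_1t_2(t_1+t_2)$. This gives equality in Corollary \ref{cor}(a) along rays from $-\rho$, so the exponent $1/n$ cannot be increased in general. For the upper restricted alcove the dimension is a difference of two Weyl dimensions:
$$q=\tfrac12t_0\big(2t_0^2+3t_0(t_1+t_2)+t_1^2+4t_1t_2+t_2^2\big).$$
For $p=5$ the irreducible modules with highest weights $\rho,2\rho,3\rho,4\rho$ have dimensions $8,19,63,125$. The last three weights lie in the closure of one alcove, and their cube roots $2.67,\,3.98,\,5$ form a concave sequence. The first weight lies across a wall, and $19^2<8\cdot63$.
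\end{Ex}

\begin{Rem}
The assumption $p\gg0$ enters only through (D3). For small $p$ the classes of irreducible modules need not be those in $\Irr_e$, and we prove nothing in that case.
\end{Rem}

\section{Lorentzian polynomials from the Kazhdan--Lusztig basis}

In this section we formulate the general statement behind Theorem \ref{thm1} and give two further applications.

\subsection{Signed Kazhdan--Lusztig sums}\label{klsum}
Let $(W,S)$ be a finite or irreducible affine Coxeter system, not necessarily crystallographic. We write $m_{ss'}$ for its Coxeter matrix, $\ell$ for the length, $P_{y,x}$ for the Kazhdan--Lusztig polynomials and $\ba$ for Lusztig's $\ba$-function.

Let $V$ be the real reflection representation used in \cite{EW1}. It carries linearly independent vectors $\al_s\in V$ and linearly independent functionals $u_s\in V^*$, with $u_s(\al_{s'})=-2\cos(\pi/m_{ss'})$ and $s(\xi)=\xi-u_s(\xi)\al_s$. The ring $\RE[u]=\RE[u_s:s\in S]$ of functions on $V$ is $W$-stable. When $W$ acts as a reflection group of a Euclidean space, the span of the $u_s$ is identified equivariantly with the span of the signed distances to the walls of the fundamental chamber or alcove. For $x\in W$ and $\phi\in\RE[u]$ put
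$$(T_x\phi)(\xi)=\sum_{y\leq x}(-1)^{\ell(y)}P_{y,x}(1)\,\phi(y\xi).$$

\begin{Thm}\label{thm2}
Let $\phi\in\RE[u]$ be homogeneous.

a) If $\deg\phi<\ba(x)$, then $T_x\phi=0$.

b) If $\deg\phi=\ba(x)$ and $T_x\phi\neq0$, then one of $\pm T_x\phi$ is a Lorentzian form in the variables $u_s$. Up to a scalar it does not depend on $\phi$.
\end{Thm}

For Weyl groups, part (a) and the independence of $\phi$ are familiar from the work of Joseph and Lusztig. The point of the Theorem is the Lorentzian property.

\subsection{Quantum groups and Goldie ranks}
Let $m$ be an odd integer greater than the Coxeter number, and prime to $3$ in type $G_2$. Let $L_m(\la)$ be the irreducible module with dominant highest weight $\la$ over Lusztig's quantum group at a primitive complex $m$-th root of unity.

For the second application let $\Lambda'$ be a coset of $\Lambda$ in $\Lambda\otimes\Ce$, with integral Weyl group $W'$ and set $\Pi'$ of simple integral roots. Let $x\in W'$, and let $\mu\in\Lambda'$ satisfy $\langle\mu,\check\al\rangle>0$ for $\al\in\Pi'$. Denote by $I_x(\mu)\subset U\g$ the annihilator of the irreducible module with highest weight $-x\mu-\rho$. By Duflo's theorem these are all the primitive ideals with regular central character.

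\begin{Thm}\label{thm3}
a) Let $A$ be a dominant alcove. For $(\la+\rho)/m\in A$, the dimension of $L_m(\la)$ is a Lorentzian form of degree $N$ in the distances from $\la+\rho$ to the walls of $mA$.

b) The Goldie rank of $U\g/I_x(\mu)$ is a Lorentzian form of degree $\ba(x)$ in the variables $\langle\mu,\check\al\rangle$, $\al\in\Pi'$.
\end{Thm}

\begin{proof}
a) Let $W$ be generated by the reflections in the walls of $-mA_0$. Write $\la+\rho=x\nu$ with $\nu\in-mA_0$. The element $x$ depends only on $A$, and it is the longest element of $W_fx$. Hence $\ba(x)\geq N$, and equality holds because $\ba\leq N$ on $W$ \cite{L1}. Let $\phi$ be the Weyl dimension polynomial, a product of $N$ linear forms in the $u_s$. Lusztig's character formula, which holds for such $m$ (see \cite{ABG}), gives
$$\dim L_m(\la)=\sum_{y:\ y\nu\ \mathrm{dominant}}(-1)^{\ell(x)-\ell(y)}P_{y,x}(1)\,\phi(y\nu).$$
For $w\in W_f$ we have $P_{wy,x}=P_{y,x}$ and $\phi\circ w=(-1)^{\ell(w)}\phi$. So the sum equals $\pm|W_f|^{-1}(T_x\phi)(\nu)$. Now apply Theorem \ref{thm2}(b); the sign is fixed by positivity of the dimension.

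b) By Joseph's formula \cite[II, Theorem 5.1]{J1} and the Kazhdan--Lusztig theorem, the Goldie rank is a nonzero constant multiple of
$$\sum_{y\in W'}(-1)^{\ell(y)}P_{y,x}(1)\,\langle y\mu,\check\rho\rangle^{a}.$$
Here $\check\rho$ is the half sum of the positive coroots, and $N-a$ is the Gelfand--Kirillov dimension of the highest weight module. By a formula of Lusztig $a=\ba(x)$; see \cite{BX} for the nonintegral case. Write $\check\rho=\phi_0+\phi_1$, where $\phi_0$ is $W'$-invariant and $\phi_1$ lies in the real span of the integral coroots. By Theorem \ref{thm2}(a) the sum equals $(T_x\phi_1^a)(\mu)$. We conclude as before.
\end{proof}

\begin{Rem}\label{harm}
For $\mathfrak{sl}_4$ the forms $u_1u_3$ and $u_2(u_1+u_2+u_3)$ are Goldie rank polynomials up to scalars. The form $2u_1u_3+u_2(u_1+u_2+u_3)$ is therefore harmonic, and it has nonnegative coefficients. But its Hessian has two positive eigenvalues, so it is not log-concave. Thus our results depend on the distinguished basis, and do not extend to the cone it spans.
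\end{Rem}

\subsection{Other symplectic resolutions}
The definition of $d_M$ makes sense for any conical symplectic resolution whose derived category carries $t$-structures indexed by alcoves, as in \cite[Conjecture 1]{ABM}. Theorem \ref{thm1} supports the following statement, which we do not prove.

\begin{Conj}
Suppose the resolution has dimension $2n>0$, and let $M$ be an irreducible object of the heart attached to an alcove $A$, supported on the central fiber. Then $d_M^{1/n}$ is concave on $A$.
\end{Conj}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Hodge--Riemann property}\label{hr}
We keep the notation of section \ref{klsum}. Let $R=\Sym(V)$, graded so that $V$ has degree $2$, and let $Q$ be its field of fractions. Let $B_z$, $z\in W$, be the indecomposable self-dual Soergel bimodules; thus $B_1=R$ and $B_s=R\otimes_{R^s}R(1)$. We write tensor products over $R$ by juxtaposition.

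Put $\Delta(z)=\ell(z)-2\deg P_{1,z}$, and let $n_z$ be the leading coefficient of $P_{1,z}$. Soergel's Hom formula \cite{S} and his conjecture, proved in \cite{EW1}, give the following.

\begin{itemize}
\item[(S1)] $\Hom^j(B_z,B_{z'})=0$ for $j<0$. For $j=0$ this space is $\RE\cdot\mathrm{id}$ if $z=z'$, and zero otherwise.
\item[(S2)] $\Hom^j(R,B_z)$ and $\Hom^j(B_z,R)$ vanish for $j<\Delta(z)$, and have dimension $n_z$ for $j=\Delta(z)$.
\item[(S3)] $Q\otimes_RB_x\cong\bigoplus_yQ_y^{\oplus P_{y,x}(1)}$, where $Q_y$ is the bimodule $Q$ with right action $b\cdot f=y(f)b$.
\end{itemize}

Fix $x\in W$ and put $a=\ba(x)$. Choose a decomposition
\begin{equation}\label{dec}
X:=B_xB_{x^{-1}}\cong\bigoplus_zH_z\otimes_\RE B_z,
\end{equation}
where the $H_z$ are graded vector spaces. Their graded dimensions are structure constants of the Kazhdan--Lusztig basis. So $H_z$ lives in degrees of one parity, lying between $-\ba(z)$ and $\ba(z)$. Let $\DD=\{z:\Delta(z)=\ba(z)\}$. Lusztig's properties P1--P15 hold for $W$ by \cite[Chapter 15]{L2} and \cite{EW1}. We need these consequences:

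\begin{itemize}
\item[(C1)] $\Delta(z)\geq\ba(z)$ for all $z$, and $\ba(z)\geq a$ whenever $H_z\neq0$ (P1, P4).
\item[(C2)] There is exactly one $d\in\DD$ with $H_d^{-\ba(d)}\neq0$. It satisfies $\ba(d)=a$ and $\dim H_d^{-a}=n_d=1$ (P3--P6, P8).
\end{itemize}

An endomorphism $g$ of $X$ has components in $\Hom(H_z,H_{z'})\otimes\Hom^\bullet(B_z,B_{z'})$. We call the degree of the second factor the {\em internal degree}, and use the same term for maps $R\to X$ and $X\to R$. By (S1), internal degrees are nonnegative, and the part of $g$ of internal degree zero has the form $\bigoplus\bar g_z\otimes\mathrm{id}$. Hence $g\mapsto\bar g_z$ is a homomorphism of graded algebras.

For $f\in R$ let $\mu(f)$ be multiplication by $f$ between the two tensor factors: $b\otimes b'\mapsto bf\otimes b'$. Through $f\mapsto\overline{\mu(f)}_z$, each $H_z$ becomes a graded $R$-module. Put $V^+=\{\xi\in V:u_s(\xi)>0\text{ for all }s\}$. The relative hard Lefschetz theorem and Hodge--Riemann relations of \cite{EW2} state the following.

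\begin{itemize}
\item[(HR)] $H_z$ has a nondegenerate symmetric form $(\ ,\ )$, pairing $H_z^{-i}$ with $H_z^i$, for which $V$ acts by self-adjoint operators. For $\xi\in V^+$ and $i\geq0$ the map $\xi^i:H_z^{-i}\to H_z^i$ is bijective, and the form $(h,\xi^ih')$ is definite on $H_z^{-i}\cap\ker\xi^{i+1}$. Its sign does not depend on $\xi$, and is reversed when $i$ changes by $2$.
\end{itemize}

Thus $H_z$ is a polarized Hodge--Lefschetz module of Hodge--Tate type, polarized by every element of the convex cone $V^+$. Cattani's mixed Hodge--Riemann theorem for such modules \cite{Ca} gives:

\begin{itemize}
\item[(MHR)] For $\xi_0,\dots,\xi_i\in V^+$ the form $(h,\xi_1\cdots\xi_ih')$ is definite on $H_z^{-i}\cap\ker(\xi_0\xi_1\cdots\xi_i)$, with the same sign as in (HR).
\end{itemize}

Now take $z=d$. Let $v$ span $H_d^{-a}$, and normalize the form so that the sign for $i=a$ is positive. Define a form of degree $a$ on $V$ by
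$$\mathrm{vol}_x(\xi)=(v,\xi^av).$$

\begin{Prop}\label{prop1}
The form $\mathrm{vol}_x$ satisfies conditions (1) and (2) of Definition \ref{deflor} for all $\xi_1,\dots,\xi_a\in V^+$.
\end{Prop}

\begin{proof}
The elements of $V$ commute on $H_d$, so
$$\partial_{\xi_1}\cdots\partial_{\xi_a}\mathrm{vol}_x=a!\,(v,\xi_1\cdots\xi_av).$$
Any product of $a+1$ elements of $V$ kills $v$, because $H_d^{a+2}=0$. So (1) is the case $i=a$ of (MHR).

Up to the factor $a!$, the form in (2) is $b(\zeta,\zeta')=(\zeta v,\xi_3\cdots\xi_a\zeta'v)$. Fix $\xi\in V^+$. Then $b(\xi,\xi)>0$ by (1). Suppose $b(\xi,\zeta)=0$. The vector $\xi\xi_3\cdots\xi_a\zeta v\in H_d^a$ is then orthogonal to $H_d^{-a}=\RE v$, hence zero. Applying (MHR) with $i=a-2$ to $\zeta v$ gives $b(\zeta,\zeta)\leq0$. So $b$ is negative semidefinite on a hyperplane, which proves (2).
\end{proof}

\subsection{A trace formula}

\begin{Lem}\label{trace}
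There are degree zero maps of bimodules $\eta:R\to X$ and $\varepsilon:X\to R$ such that for every $f\in R$
$$\big(\varepsilon\circ\mu(f)\circ\eta\big)(1)=\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,y(f).$$
\end{Lem}

\begin{proof}
First consider $B_sB_s=R\otimes_{R^s}R\otimes_{R^s}R(2)$. The usual degree zero maps
$$\eta_s(1)=\tfrac12(\al_s\otimes1\otimes1+1\otimes1\otimes\al_s),\qquad\varepsilon_s(f_1\otimes f\otimes f_2)=f_1\,\frac{f-s(f)}{\al_s}\,f_2$$
exhibit $B_s$ as its own dual, and
\begin{equation}\label{rank1}
(\varepsilon_s\mu(f)\eta_s)(1)=f-s(f).
\end{equation}
Over $Q$ we have $B_s=Q_1\oplus Q_s$. Both maps involve only the summands $Q_1Q_1$ and $Q_sQ_s$ of $B_sB_s$. On these $\mu(f)$ acts as left multiplication by $f$ and $s(f)$ respectively. Since \eqref{rank1} holds for all $f$, the two summands contribute $1$ and $-1$ to $\varepsilon_s\eta_s$.

Choose a reduced expression $x=s_1\cdots s_l$, and put $B=B_{s_1}\cdots B_{s_l}$ and $B^\vee=B_{s_l}\cdots B_{s_1}$. Nesting the maps above gives $\tilde\eta:R\to BB^\vee$ and $\tilde\varepsilon:BB^\vee\to R$, and $\tilde\eta$ exhibits $B^\vee$ as a dual of $B$.

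Over $Q$ the bimodule $B$ is a sum of lines $Q_\bi$ indexed by $\bi\in\{0,1\}^l$, where $Q_\bi\cong Q_{y(\bi)}$ and $y(\bi)=s_1^{i_1}\cdots s_l^{i_l}$. Let $Q_\bi^\vee\subset B^\vee$ be the line given by the reversed sequence. By the previous paragraph, $\tilde\eta$ and $\tilde\varepsilon$ involve only the summands $Q_\bi Q_\bi^\vee$. Such a summand contributes $(-1)^{i_1+\dots+i_l}=(-1)^{\ell(y(\bi))}$ to $\tilde\varepsilon\tilde\eta$, and $\mu(f)$ acts on it by $y(\bi)(f)$.

Let $\pi$ be a degree zero idempotent of $B$ with image $B_x$. Let $\pi_{\bi\bi}\in Q$ be its diagonal entries as a left $Q$-linear map. Then
$$\big(\tilde\varepsilon\,\mu(f)\,(\pi\otimes1)\,\tilde\eta\big)(1)=\sum_\bi(-1)^{\ell(y(\bi))}\,\pi_{\bi\bi}\;y(\bi)(f).$$
The sum of the $\pi_{\bi\bi}$ with $y(\bi)=y$ is the trace of $\pi$ on the $Q_y$-isotypic component. By (S3) it equals $P_{y,x}(1)$.

It remains to factor this composition through $X$. The transpose $\pi^\vee$ is a primitive idempotent of $B^\vee$ satisfying $(\pi\otimes1)\tilde\eta=(1\otimes\pi^\vee)\tilde\eta$. Hence $(\pi\otimes1)\tilde\eta=(\pi\otimes\pi^\vee)\tilde\eta$. The component $\bi=(1,\dots,1)$ shows that over $Q$ the image of $\pi^\vee$ contains $Q_{x^{-1}}$. So this image is $B_{x^{-1}}$, and the image of $\pi\otimes\pi^\vee$ is $X$, compatibly with $\mu$. Take $\eta=(\pi\otimes\pi^\vee)\tilde\eta$ and $\varepsilon=\tilde\varepsilon|_X$.
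\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $j=\deg\phi\leq a$ and $\xi\in V$. Expand $\varepsilon\mu(\xi^j)\eta$ using \eqref{dec}. It is a real linear combination of compositions
$$R\to B_z\to B_{z'}\to R,\qquad H_z\neq0\neq H_{z'},$$
whose three internal degrees add up to $2j$. By (S1), (S2) and (C1), these degrees are at least $\Delta(z)\geq\ba(z)\geq a$, at least $0$, and at least $\Delta(z')\geq a$ respectively. So $\varepsilon\mu(\xi^j)\eta=0$ when $j<a$.

When $j=a$, all these inequalities must be equalities. Then $z=z'\in\DD$ and $\ba(z)=a$. Since $\eta$ has total degree zero, its relevant component lies in $H_z^{-a}\otimes\Hom^a(R,B_z)$. By (C2) this forces $z=d$, and the component is $v\otimes\iota$ for some $\iota\in\Hom^a(R,B_d)$. In the same way the relevant component of $\varepsilon$ lies in $(H_d^a)^*\otimes\Hom^a(B_d,R)$, so it equals $(v,\cdot\,)\otimes\kappa$ for some $\kappa$. Only the part of $\mu(\xi^a)$ of internal degree zero contributes. Therefore Lemma \ref{trace} gives
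\begin{equation}\label{key}
\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,(y\xi)^j=
\begin{cases}0,&j<a,\\ \mathrm{vol}_x(\xi)\cdot\kappa\iota(1),&j=a.\end{cases}
\end{equation}
This is an identity in $\Sym^j(V)$, and $\kappa\iota(1)$ does not depend on $\xi$.

Apply to \eqref{key} the linear functional on $\Sym^j(V)$ which sends $\zeta^j$ to $\phi(\zeta)$. For $j<a$ we get part (a). For $j=a$ we see that $T_x\phi$ is a scalar multiple of $\mathrm{vol}_x$. If the scalar is nonzero, then $\mathrm{vol}_x\in\RE[u]$, since $T_x\phi\in\RE[u]$. The map $(u_s):V\to\RE^S$ is surjective and sends $V^+$ onto $\RE_{>0}^S$. So part (b) follows from Proposition \ref{prop1}.
\end{proof}

\subsection{From cells to Springer fibers}\label{end}
We return to the notation of section \ref{sec2} and take $W=W_{aff}$. For $x$ in the extended affine Weyl group $W_f\ltimes\Lambda$ put $C_x=\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,y$. The centralizer $Z$ of $e$ in $G$ permutes $\Irr_e$. The polynomial $d_M$ depends only on the $Z$-orbit of $M$, because the bundles $\OO(\nu)$ are $G$-equivariant.

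Let $\tilde\g\to\g$ be the Grothendieck resolution and $\mathbf A$ its noncommutative version \cite{BM}. The algebra $\mathbf A$ and its quotient $\mathbf A^0$ have the same irreducible modules at $e$. Complexes of equivariant coherent sheaves on $\tilde\g\times_\g T^*\BB$ correspond to complexes of equivariant $\mathbf A$-$\mathbf A^0$-bimodules over $\OO(\g)$, and they act on $K$ by convolution.

Bezrukavnikov identifies the derived category of these bimodules with the category of complexes on the affine flag variety of the dual group which are constructible along Iwahori orbits \cite[Theorem 1]{B}. Let $\mathcal S_x$ correspond to the irreducible perverse sheaf labelled by $x$. We use three properties of this equivalence; see \cite[Theorems 1, 54 and 55]{B}, and also \cite[\S6]{BM} and \cite{BL2}.

\begin{itemize}
\item[(B1)] It is compatible with the affine braid group actions, so the standard object labelled by $y$ acts on $K$ as $y$. Hence $\mathcal S_x$ acts as $\pm C_x$.
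\item[(B2)] The $\mathcal S_x$ are the irreducible perverse bimodules for the middle perversity. These are the minimal extensions, in the sense of \cite{AB}, of shifted irreducible equivariant bimodules on nilpotent orbits. On the orbit $Ge$ such a bimodule is given by its fiber, an irreducible $Z$-equivariant bimodule over the fiber algebra $\mathbf A^0_e$.
\item[(B3)] The support of $\mathcal S_x$ is the closure of the orbit which corresponds to the two-sided cell of $x$ under Lusztig's bijection. If this orbit is $Ge$, then $\ba(x)=\dim\BB_e$ \cite{L1}.
\end{itemize}

\begin{Lem}\label{cell}
For each $M\in\Irr_e$ there exist $x\in W_{aff}$ with $\ba(x)=n$ and $F\in K$ such that $d_{C_xF}$ is a nonzero multiple of $d_M$.
\end{Lem}

\begin{proof}
Let $Y\subset T^*\BB$ be the preimage of the Slodowy slice at $e$. It is smooth of dimension $2n$. For $F,F'\in K$ put $\langle F',F\rangle=\chi(F'\otimes^L_{\OO_Y}F)$. By Riemann--Roch this is the intersection number of the $n$-dimensional support cycles. The intersection form on $H_{2n}(\BB_e,\mathbb Q)$ is nondegenerate, because the Springer map is semismall \cite{CM}. So there is $F$ with $\langle[\OO_{\BB_e}],F\rangle\neq0$.

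The irreducible right $\mathbf A^0_e$-modules give a second basis $\Irr'_e$ of $K$, also permuted by $Z$. The class $[\OO_{\BB_e}]$ is $Z$-invariant, so it is a combination of orbit sums in this basis. Hence some orbit $\Omega\subset\Irr_e'$ satisfies
$$c:=\sum_{M'\in\Omega}\langle M',F\rangle\neq0.$$

Fix $M'\in\Omega$. Choose an irreducible $Z$-equivariant bimodule $U$ having $M\boxtimes M'$ as a constituent, for instance a suitable composition factor of $\mathbf A^0_e\otimes_\Ce\mathbf A^0_e$. By Clifford theory the constituents of $U$ form one $Z$-orbit $\Theta\subset\Irr_e\times\Irr'_e$, and they occur with a common multiplicity $m_U>0$. By (B2) and (B3), the minimal extension of $U$ is $\mathcal S_x$ for some $x$ with $\ba(x)=n$.

The slice meets the closure of $Ge$ only at $e$, and is transversal to $Ge$ there. So the derived restriction of $\mathcal S_x$ to the slice is a shift of $U$. Since $F$ is represented by a complex on $Y$, the projection formula and (B1) give
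$$C_xF=\pm m_U\sum_{(M_1,M_1')\in\Theta}\langle M_1',F\rangle\,[M_1].$$
Every $M_1$ in this sum has $d_{M_1}=d_M$. The projection $\Theta\to\Omega$ is surjective with fibers of equal size. Hence $d_{C_xF}=\pm m_U\frac{|\Theta|}{|\Omega|}\,c\,d_M$.

Finally write $x=x_0\omega$ with $x_0\in W_{aff}$ and $\ell(\omega)=0$. Then $C_xF=C_{x_0}(\omega F)$ and $\ba(x_0)=n$, so we may replace $(x,F)$ by $(x_0,\omega F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The functions $t_s$ are positive multiples of the signed distances $u_s$, and passing from $d_F$ to the form $q_F$ commutes with $W_{aff}$. Take $x$ and $F$ as in Lemma \ref{cell}. By (D1) and the identity $P_{y,x}=P_{y^{-1},x^{-1}}$,
$$q_{C_xF}=\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,q_F\circ y^{-1}=T_{x^{-1}}q_F.$$
The form $q_F$ has degree $n=\ba(x)=\ba(x^{-1})$, and the left hand side is a nonzero multiple of $q_M$. By Theorem \ref{thm2}(b), one of $\pm q_M$ is Lorentzian. By (D2) it is $q_M$.
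\end{proof}

\end{document}
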